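\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Hn}{\mathbb H_n}
\newcommand{\Rn}{\mathcal R_n}
\newcommand{\cS}{\mathcal S}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathbf e}
\newcommand{\dd}{\mathrm d}

\title{A short proof of the Duminil-Copin--Panis inequality for the Ising and $\varphi^4$ two-point functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duminil-Copin and Panis obtained lower bounds on the (near) critical two-point functions of the Ising and $\varphi^4$ models on $\Z^d$, $d\geq 3$, from an inequality involving the reflection in a hyperplane. We give a short proof of this inequality for both models. Each of the two factors in the inequality is an expectation for one and the same random set, and we obtain their product by intersecting two independent copies of that set. This removes the main estimate of the original proof. The argument does not use the switching lemma, and the passage from Ising spins to $\varphi^4$ spins takes place in finite volume.
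\end{abstract}

\section{Introduction}

Let $\rho$ be an even probability measure on $\mathbb R$, let $\beta>0$, and let $\Lambda\subset\Z^d$ be finite. The nearest-neighbour ferromagnet on $\Lambda$ with single-site law $\rho$ is given by
\begin{equation}
\langle F\rangle_{\Lambda,\rho,\beta}:=\frac{1}{Z_{\Lambda,\rho,\beta}}\int F(\tau)\exp\Big(\beta\sum_{\{x,y\}\subset\Lambda,\ x\sim y}\tau_x\tau_y\Big)\prod_{x\in\Lambda}\dd\rho(\tau_x),
\end{equation}
where $x\sim y$ means that $x$ and $y$ are neighbours and $Z_{\Lambda,\rho,\beta}$ normalises the measure. The Ising model is the case $\rho=\frac12(\delta_{-1}+\delta_1)$. The $\varphi^4$ model is the case $\dd\rho(t)\propto e^{-gt^4-at^2}\dd t$, with $g>0$ and $a\in\mathbb R$.

We write $G_\Lambda(x,y):=\langle\tau_x\tau_y\rangle_{\Lambda,\rho,\beta}$, and set this quantity to $0$ unless both $x$ and $y$ belong to $\Lambda$. By Griffiths' inequalities \cite{Gri67,Gin70}, it is nonnegative and nondecreasing in $\Lambda$ and in $\beta$. Its limit as $\Lambda\nearrow\Z^d$ is denoted by $G(x,y)=\langle\tau_x\tau_y\rangle_\beta$, and is invariant under the symmetries of the lattice. The critical point is $\beta_c:=\inf\{\beta:\sum_x\langle\tau_0\tau_x\rangle_\beta=\infty\}$.

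For $d\geq3$, one has $0<\beta_c<\infty$, and the infrared bound (\cite{FSS76,MMS77}, see also \cite[Section~5]{ADC21}) provides $C=C(d,\rho)$ such that
\begin{equation}\label{eq:IR}
\langle\tau_0\tau_x\rangle_{\beta}\leq\langle\tau_0\tau_x\rangle_{\beta_c}\leq C(1+|x|)^{2-d}\qquad(\beta\leq\beta_c,\ x\in\Z^d),
\end{equation}
where $|\cdot|$ is the sup norm. Lower bounds are harder to obtain. The Simon--Lieb inequality \cite{Sim80,Lie80} gives one of order $|x|^{1-d}$ at $\beta_c$. The lace expansion shows that \eqref{eq:IR} is sharp for the critical Ising model when $d$ is large \cite{Sak07}. Duminil-Copin and Panis \cite{DCP} proved that it is sharp for both models whenever $d\geq5$, and sharp up to a logarithm when $d=4$. Their results rest on a single inequality, and the purpose of this paper is to prove that inequality more simply.

\subsection{The main theorem: an inequality for reflected two-point functions}

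The inequality holds below the following scale, which comes from \cite{DCT16,Pan23}.

\begin{Def}[Sharp length]
For a finite set $A\subset\Z^d$ containing $0$, let
\[
\varphi_\beta(A):=\beta\sum_{x\in A,\ y\notin A,\ y\sim x}G_A(0,x).
\]
The \emph{sharp length} $L(\beta)$ is the infimum of the integers $k\geq1$ for which some $A\ni0$ of diameter at most $2k$ (for the sup norm) satisfies $\varphi_\beta(A)<1/2$.
\end{Def}

Let $\Lambda_n:=[-n,n]^d\cap\Z^d$ and $\Hn:=\{x\in\Z^d:x_1=n\}$. Let $\Rn$ be the orthogonal reflection in $\Hn$, and let $\e_1,\dots,\e_d$ be the coordinate vectors.

\begin{Thm}[{\cite[Theorem~1.2]{DCP}}]\label{thm:main}
Consider the Ising model or the $\varphi^4$ model in dimension $d\geq3$. There exist $c_0,N_0>0$ such that, whenever $\beta\leq\beta_c$ and $N_0\leq n\leq L(\beta)$,
\begin{equation}\label{eq:main}
\beta\sum_{\substack{x,y\in\Lambda_n\\y\sim x}}\big(\langle\tau_0\tau_x\rangle_\beta-\langle\tau_0\tau_{\Rn(x)}\rangle_\beta\big)\langle\tau_y\tau_{\Rn(y)}\rangle_\beta\geq c_0.
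\end{equation}
\end{Thm}

Here is the idea, for the Ising model. There is a random set $\cS$, lying strictly to the left of $\Hn$, for which the two factors in \eqref{eq:main} are $\bE[G_{\cS}(0,x)]$ and $\bP[y\notin\cS]$. In \cite{DCP}, following the method of \cite{DCT16}, the bound $\varphi_\beta\geq1/2$ is applied to a set built from $\cS$. This produces the joint expectation $\bE[G_{\cS}(0,x)\one_{y\notin\cS}]$. The main step there \cite[Lemma~2.5]{DCP} bounds it by the product of the two factors, using two successive conditionings and two applications of a switching principle.

We avoid this step by working with $\cS\cap\cS'$, where $\cS'$ is an independent copy of $\cS$. A point outside the intersection is missing from one of the copies, and we bound the two-point function using the \emph{other} copy:
\begin{equation}\label{eq:idea}
G_{\cS\cap\cS'}(0,x)\one_{y\notin\cS\cap\cS'}\leq G_{\cS'}(0,x)\one_{y\notin\cS}+G_{\cS}(0,x)\one_{y\notin\cS'}.
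\end{equation}
The expectation of the right-hand side factorises by independence. So only the two separate expectations are needed, and these can be read off from a finite expansion of the Boltzmann weight.

The gain is larger for the $\varphi^4$ model, which is approximated by blocks of Ising spins. In \cite{DCP}, the joint estimate is proved again for blocks, and the limit is taken using results of \cite{Pan23} on the behaviour of $\beta_c$, $L(\beta)$ and the infinite-volume correlations along the approximation. Here the blocks require one more estimate, on a single edge, and only correlations in a fixed finite set have to converge.

The set $\cS$ itself is not new. It has the law of the set defined in \cite{DCP} from the folded currents of \cite{ADTW19}, and the two identities of Lemma~\ref{lem:fold} can be extracted from \cite[Section~2]{DCP}, where they follow from switching. Our derivation applies the Fortuin--Kasteleyn expansion \cite{FK72} to spins paired with their mirror images, as they are in \cite{MMS77}. The related fact that the trace of a double current represents the product of two Ising models is well known, see for instance \cite{HJK25,ALS26}. The bound \eqref{eq:block2} is the counterpart of \cite[Lemma~3.5]{DCP}, which follows \cite[Lemma~A.7]{ADC21}. A version of the sharpness argument of \cite{DCT16} without currents was recently given in \cite{EHL26}, by means of a different representation. We have not seen \eqref{eq:idea} used in this context, and we know of no proof of Theorem~\ref{thm:main} other than the original one.

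For the Ising model, we use only Griffiths' inequalities and \eqref{eq:IR}. For the $\varphi^4$ model, we also use the two classical results recalled in Section~\ref{sec:GS}. Section~\ref{sec:general}, which is not needed for Theorem~\ref{thm:main}, recovers the extension to the whole Griffiths--Simon class given in \cite{DCP}.

\subsection{Applications}

The following results are deduced in \cite{DCP} from Theorem~\ref{thm:main} and classical estimates, and we do not repeat the deductions. For $\beta\leq\beta_c$ and $2\leq|x|\leq L(\beta)$, the two-point function is at least $c|x|^{2-d}$ if $d\geq5$, and at least $c|x|^{-2}/\log|x|$ if $d=4$. The correlation length exponent equals $1/2$ for $d\geq4$. In dimension three, the exponent $\eta$ is at most $1/2$ if it exists. The critical bubble diagram is infinite for $d=3,4$. The zero-field results of \cite{DCP} are also the starting point of the study of the mass in a magnetic field in \cite{Pan26}.

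\section{Proof of Theorem \ref{thm:main} for the Ising model}

\subsection{The folded expansion}\label{sec:fold}

We work on a general graph with a reflection, so that the result can be reused in Section~\ref{sec:phi4}. Let $(V,E)$ be a finite graph with $V=V_-\sqcup V_0\sqcup V_+$ and no edge between $V_-$ and $V_+$. Let $v\mapsto\bar v$ be an involutive automorphism that fixes each vertex of $V_0$ and exchanges $V_-$ with $V_+$. Fix couplings $J_e=J_{\bar e}\geq0$, and write $\sigma_e:=\sigma_u\sigma_v$ for $e=uv$. Let $\langle\cdot\rangle$ be the Ising measure on $\{\pm1\}^V$ with weight $\exp(\sum_eJ_e\sigma_e)$ and partition function $Z$. For $A\subset V$, let $\langle\cdot\rangle_A$ be the Ising measure on the subgraph induced by $A$, with the convention that $\langle\sigma_u\sigma_v\rangle_A=0$ unless $u,v\in A$.

Let $E_0$ be the set of edges inside $V_0$, and $E_-$ the set of edges with an endpoint in $V_-$. Pairing each $e\in E_-$ with $\bar e$ gives $\exp(\sum_eJ_e\sigma_e)=\sum_{\omega\subset E_-}w_\omega(\sigma)$, where
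\begin{equation}\label{eq:w}
w_\omega(\sigma):=\prod_{e\in E_0}e^{J_e\sigma_e}\prod_{e\in\omega}\big(e^{J_e(\sigma_e+\sigma_{\bar e})}-1\big).
\end{equation}
The sum over $\sigma$ of any product of spins is nonnegative. Hence $w(\omega):=\sum_\sigma w_\omega(\sigma)$ is a power series in the couplings with nonnegative coefficients, and $\bP[\omega]:=w(\omega)/Z$ is a probability measure on subsets of $E_-$. Define
\[
\cS=\cS(\omega):=\{v\in V_-:\ v\text{ is not connected to }V_0\text{ in }\omega\}.
\]

\begin{Lem}\label{lem:fold}
For all $u,v\in V_-\cup V_0$,
\[
\bE\big[\langle\sigma_u\sigma_v\rangle_{\cS}\big]=\langle\sigma_u\sigma_v\rangle-\langle\sigma_u\sigma_{\bar v}\rangle,\qquad\qquad\bP[v\notin\cS]=\langle\sigma_v\sigma_{\bar v}\rangle.
\]
\end{Lem}

\begin{proof}
Fix $A\subset V_-$. We have $\cS(\omega)=A$ if and only if $\omega$ is the union of an arbitrary set of edges inside $A$ and of a set $\omega'$ of edges that avoid $A$ and connect every vertex of $V_-\setminus A$ to $V_0$. Summing over both sets, with $W_A:=\sum_{\omega'}w_{\omega'}$, we get
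\begin{equation}\label{eq:factor}
\sum_{\omega:\,\cS(\omega)=A}w_\omega(\sigma)=W_A(\sigma)\,\exp\Big(\sum_{e\subset A}J_e\sigma_e\Big)\exp\Big(\sum_{e\subset\bar A}J_e\sigma_e\Big).
\end{equation}
Let $[F]_A$ be the sum over $\sigma$ of $F(\sigma)/Z$ times \eqref{eq:factor}, so that $\langle F\rangle=\sum_A[F]_A$ and $[1]_A=\bP[\cS=A]$. We make two observations.
\begin{itemize}
\item[(a)] $W_A$ does not depend on the spins in $A\cup\bar A$. Hence $[F]_A=[1]_A\langle F\rangle_A$ if $F$ depends only on the spins in $A$. Also, $[F]_A=0$ if $F$ is odd under flipping all the spins of $A$, or all those of $\bar A$.
\item[(b)] $W_A(\sigma)=0$ unless $\sigma_z=\sigma_{\bar z}$ for every $z\in(V_-\cup V_0)\setminus A$. Indeed, the factor of an edge $e\in\omega'$ in \eqref{eq:w} vanishes unless $\sigma_e=\sigma_{\bar e}$, that is, unless $\sigma_z\sigma_{\bar z}$ takes the same value at both endpoints $z$ of $e$. This product equals $1$ on $V_0$, to which $\omega'$ connects all of $V_-\setminus A$.
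\end{itemize}
Using (a) when $v\in A$ and (b) when $v\notin A$, we find
\[
[\sigma_u(\sigma_v-\sigma_{\bar v})]_A=[1]_A\langle\sigma_u\sigma_v\rangle_A,\qquad\qquad[\sigma_v\sigma_{\bar v}]_A=[1]_A\one_{v\notin A}.
\]
It remains to sum over $A$.
\end{proof}

\subsection{Proof of the theorem}

The next lemma holds for both models. It uses only the lattice symmetries and the fact that $G_A$ is nonnegative and nondecreasing in $A$.

\begin{Lem}\label{lem:two}
Let $2\leq n\leq L(\beta)$. Every random subset $S$ of $\Lambda_n\setminus\Hn$ satisfies
\[
\beta\sum_{\substack{x,y\in\Lambda_n\\y\sim x}}\bE[G_S(0,x)]\,\bP[y\notin S]\geq\frac{1}{8d}\,\bP[0\in S]^2.
\]
\end{Lem}

\begin{proof}
For $A,B\subset\Lambda_n$, set
\[
\Phi(A,B):=\beta\sum_{\substack{x,y\in\Lambda_n\\y\sim x}}G_A(0,x)\one_{y\notin B}.
\]
This is nonnegative and nondecreasing in $A$, and $\Phi(A,B\cap B')\leq\Phi(A,B)+\Phi(A,B')$.

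Let $S'$ be an independent copy of $S$, and let $U:=S\cap S'$. Choose symmetries $r_1,\dots,r_{2d}$ of the cube $\Lambda_n$ that map the face $\Lambda_n\cap\Hn$ to each of the $2d$ faces, and let $T:=\bigcap_jr_jU$. Then $T\subset\Lambda_{n-1}$. If $0\in U$, then $0\in T$, and $\Phi(T,T)=\varphi_\beta(T)\geq1/2$ because $1\leq n-1<L(\beta)$. Therefore
\[
\tfrac12\one_{0\in U}\leq\Phi(T,T)\leq\sum_{j=1}^{2d}\Phi(r_jU,r_jU)=2d\,\Phi(U,U)\leq2d\big(\Phi(S',S)+\Phi(S,S')\big).
\]
Take expectations and use the independence of $S$ and $S'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for the Ising model]
Let $2\leq n\leq L(\beta)$, and let $\Lambda\supset\Lambda_n$ be a box that is symmetric under $\Rn$. Apply Lemma~\ref{lem:fold} with $V=\Lambda$, $V_-=\{x\in\Lambda:x_1<n\}$, $\bar x=\Rn(x)$ and $J\equiv\beta$. By Griffiths' inequality, the set $S:=\cS\cap\Lambda_n$ satisfies, for $x,y\in\Lambda_n$,
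\[
\bE[G_S(0,x)]\leq G_\Lambda(0,x)-G_\Lambda(0,\Rn(x)),\qquad\bP[y\notin S]=G_\Lambda(y,\Rn(y)).
\]
Insert this in Lemma~\ref{lem:two} and let $\Lambda\nearrow\Z^d$. The left-hand side of \eqref{eq:main} is then at least
\[
\frac{1}{8d}\big(1-G(0,2n\e_1)\big)^2.
\]
By \eqref{eq:IR}, this is at least $1/(32d)$ for all $\beta\leq\beta_c$ once $n$ is large enough.
\end{proof}

\section{Proof of Theorem \ref{thm:main} for the \texorpdfstring{$\varphi^4$}{phi4} model}\label{sec:phi4}

Lemma~\ref{lem:two} applies as it stands, so we only have to supply the random set.

\subsection{The Griffiths--Simon approximation}\label{sec:GS}

A measure $\rho$ is of \emph{Ising type} if it is the law of $\sum_{i=1}^NQ_i\sigma_i$, where $Q_i\geq0$ and $\sigma$ is a zero-field Ising model on $\{1,\dots,N\}$ with couplings $J_{ij}\geq0$. For such a $\rho$, the model on $\Lambda$ is realised by an Ising model on $\Lambda\times\{1,\dots,N\}$ through $\tau_x=\sum_iQ_i\sigma_{(x,i)}$. The couplings are $J_{ij}$ inside each block $B_x:=\{x\}\times\{1,\dots,N\}$, and $\beta Q_iQ_j$ between $(x,i)$ and $(y,j)$ when $x\sim y$.

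We use two classical facts about the $\varphi^4$ measure $\rho$. The first is the theorem of Simon and Griffiths \cite{SG73}: there are measures $\rho_k$ of Ising type such that, for every finite $\Lambda$, every $\beta>0$ and all $x,y\in\Lambda$,
\begin{equation}\label{eq:SG}
\lim_{k\to\infty}\langle\tau_x\tau_y\rangle_{\Lambda,\rho_k,\beta}=\langle\tau_x\tau_y\rangle_{\Lambda,\rho,\beta}.
\end{equation}
The second is Lebowitz's inequality \cite{Leb74,SG73}, in the special case
\begin{equation}\label{eq:Leb}
\langle\tau_y^3\tau_x\rangle_{\Lambda,\rho,\beta}\leq3\,G_\Lambda(y,y)\,G_\Lambda(y,x)\qquad(x,y\in\Lambda).
\end{equation}

\subsection{The random set}

To control the probability that a block is connected to the hyperplane, we look at the edges leaving it.

\begin{Lem}\label{lem:edge}
In the setting of Section~\ref{sec:fold}, every edge $e=uv\in E_-$ satisfies
\[
\bP[e\in\omega,\ v\notin\cS]\leq2J_e\langle\sigma_{\bar u}\sigma_v\rangle.
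\]
\end{Lem}

\begin{proof}
By Lemma~\ref{lem:fold}, $\sum_{\omega:\,v\notin\cS(\omega)}w(\omega)=Z\langle\sigma_v\sigma_{\bar v}\rangle$. Apply $J_e\,\partial/\partial J_e$ to this identity, keeping $J_{\bar e}=J_e$. The right-hand side becomes
\[
J_eZ\langle\sigma_v\sigma_{\bar v}(\sigma_u\sigma_v+\sigma_{\bar u}\sigma_{\bar v})\rangle=2J_eZ\langle\sigma_{\bar u}\sigma_v\rangle.
\]
On the left, $w(\omega)$ is a power series in $J_e$ with nonnegative coefficients, and it has no constant term if $e\in\omega$. Thus $J_e\,\partial w(\omega)/\partial J_e\geq w(\omega)\one_{e\in\omega}$.
\end{proof}

\begin{Prop}\label{prop:set}
Let $\beta\leq\beta_c$ and $n\geq1$. There is a random subset $S$ of $\Lambda_n\setminus\Hn$ such that
\begin{align}
\bE[G_S(0,x)]&\leq G(0,x)-G(0,\Rn(x))&&\text{for }x\in\Lambda_n,\label{eq:block1}\\
\bP[y\notin S]&\leq2\beta\sum_{z\sim y}G(z,\Rn(y))&&\text{for }y\in\Lambda_n\setminus\Hn.\label{eq:block2}
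\end{align}
\end{Prop}

\begin{proof}
Let $\Lambda\supset\Lambda_n$ be a box that is symmetric under $\Rn$. We first prove both bounds for a measure of Ising type and any $\beta>0$, with $G_\Lambda$ in place of $G$. Apply Section~\ref{sec:fold} to the Ising model on $\Lambda\times\{1,\dots,N\}$, with $\overline{(x,i)}=(\Rn(x),i)$ and $V_-=\{(x,i):x_1<n\}$, and set
\[
S:=\{x\in\Lambda_n:\ B_x\subset\cS\}.
\]
Griffiths' inequality gives $G_S(0,x)\leq\sum_{i,j}Q_iQ_j\langle\sigma_{(0,i)}\sigma_{(x,j)}\rangle_{\cS}$, so \eqref{eq:block1} follows from Lemma~\ref{lem:fold}. If $y\in\Lambda_n\setminus\Hn$ is not in $S$, then a path in $\omega$ joins $B_y$ to $V_0$. This path leaves $B_y$ through an edge from some $(y,i)$ to some $(z,j)\notin\cS$, with $z\sim y$. By Lemma~\ref{lem:edge} and a union bound,
\[
\bP[y\notin S]\leq\sum_{z\in\Lambda,\ z\sim y}\ \sum_{i,j}2\beta Q_iQ_j\langle\sigma_{(\Rn(y),i)}\sigma_{(z,j)}\rangle=2\beta\sum_{z\sim y}G_\Lambda(z,\Rn(y)).
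\]

Now take the measures $\rho_k$ of \eqref{eq:SG}. Since $S$ has finitely many possible values, its law converges along a subsequence as $k\to\infty$, and both bounds pass to the limit by \eqref{eq:SG}. Finally, let $\Lambda\nearrow\Z^d$, again along a subsequence on which the law of $S$ converges.
\end{proof}

\subsection{Proof of the theorem}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main} for the $\varphi^4$ model]
Let $\beta\leq\beta_c$. For a finite set $\Lambda$ and $x,y\in\Lambda$, integration by parts in $\tau_y$ and \eqref{eq:Leb} give
\[
\one_{x=y}+\beta\sum_{z\sim y}G_\Lambda(z,x)=\big\langle(4g\tau_y^3+2a\tau_y)\tau_x\big\rangle_{\Lambda,\rho,\beta}\leq\frac K2\,G_\Lambda(y,x),
\]
where $K:=24g\langle\tau_0^2\rangle_{\beta_c}+4|a|$ is finite by \eqref{eq:IR}. Take $x=\Rn(y)$ and let $\Lambda\nearrow\Z^d$. We find that the set $S$ of Proposition~\ref{prop:set} satisfies
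\begin{equation}\label{eq:K}
\bP[y\notin S]\leq K\,G(y,\Rn(y))\qquad\text{for all }y\in\Lambda_n.
\end{equation}
For $y\notin\Hn$ this comes from \eqref{eq:block2}, and for $y\in\Hn$ from the term $\one_{x=y}$.

By \eqref{eq:IR}, there is $N_0\geq2$ such that $K\langle\tau_0\tau_{2n\e_1}\rangle_{\beta_c}\leq1/2$ for $n\geq N_0$. For $N_0\leq n\leq L(\beta)$ we thus have $\bP[0\in S]\geq1/2$. Inserting \eqref{eq:block1} and \eqref{eq:K} in Lemma~\ref{lem:two} yields \eqref{eq:main} with $c_0=1/(32dK)$.
\end{proof}

\subsection{Extension to general models in the Griffiths--Simon class}\label{sec:general}

Theorem~\ref{thm:main} also holds when $\rho\neq\delta_0$ is a weak limit of measures $\rho_k$ of Ising type and $\int e^{|t|^\alpha}\dd\rho(t)<\infty$ for some $\alpha>2$. Griffiths' inequalities and \eqref{eq:IR} are valid in this class \cite[Section~5]{ADC21}. The specific form of $\rho$ was used above only to obtain \eqref{eq:SG} and \eqref{eq:K}, so it suffices to check these two statements.

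\begin{proof}[Proof of \eqref{eq:SG}]
Let $\psi_k(h):=\log\int e^{ht}\dd\rho_k(t)$ and $m_k:=\int t^2\dd\rho_k$, and define $\psi$ likewise from $\rho$. The GHS inequality \cite{GHS70} states that $\psi_k'''\leq0$ on $[0,\infty)$. As $\psi_k$ is even, it follows that $\psi_k(h)/h^2$ is nonincreasing on $(0,\infty)$ and at most $m_k/2$, and that $\int t^4\dd\rho_k\leq3m_k^2$. The Paley--Zygmund inequality then gives $\rho_k(t^2\geq m_k/2)\geq1/12$, so $(m_k)$ is bounded by tightness. Hence $\psi_k\to\psi$ pointwise, by uniform integrability.

The tail assumption gives $\psi(h)=o(h^2)$. So for each $\varepsilon>0$ there is $h_0>0$ with $\psi_k(h_0)\leq\varepsilon h_0^2$ for large $k$, and then $\psi_k(h)\leq\varepsilon(h^2+h_0^2)$ for all $h$. Averaging $e^{\psi_k(h)}$ over a centred Gaussian $h$ of variance $2M$, with $\varepsilon<1/(4M)$, shows that $\sup_k\int e^{Mt^2}\dd\rho_k<\infty$ for every $M>0$. With weak convergence, this implies \eqref{eq:SG}.
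\end{proof}

\begin{proof}[Proof of \eqref{eq:K} for $2\leq n\leq L(\beta)$]
Let $m:=\int t^2\dd\rho$ and $v_j:=G(0,2j\e_1)>0$. For $y\in\Hn$, Griffiths' inequality gives $1\leq G(y,y)/m$, which suffices. In a symmetric box, the two sides of $\Hn$ are independent and identically distributed, up to reflection, given the spins on $\Hn$. By the Cauchy--Schwarz inequality, if $y_1,z_1\leq n$ then
\[
G(z,\Rn(y))^2\leq G(y,\Rn(y))\,G(z,\Rn(z))=v_{n-y_1}v_{n-z_1}.
\]
In particular $v_j^2\leq v_{j-1}v_{j+1}$ for $j\geq1$. Since $(v_j)$ is bounded, this gives $v_1/v_0\leq v_{j+1}/v_j\leq1$ for all $j\geq0$. Consequently, for $y_1<n$ and $z\sim y$,
\[
G(z,\Rn(y))\leq(v_0/v_1)^{1/2}\,G(y,\Rn(y)).
\]
Finally, $L(\beta)\geq2$ forces $\varphi_\beta(\{0\})=2d\beta m\geq1/2$, that is, $\beta\geq\beta_0:=1/(4dm)$. Thus $v_0/v_1\leq\langle\tau_0^2\rangle_{\beta_c}/\langle\tau_0\tau_{2\e_1}\rangle_{\beta_0}$, and \eqref{eq:block2} implies \eqref{eq:K} with $K=K(d,\rho)$.
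\end{proof}

\end{document}
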